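# Normal forms for manifold diagrams up to homotopy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dorn proved that every labelled singular $n$-cube has a unique collapse normal form, which makes geometric equivalence of manifold diagrams decidable. We sharpen this theorem and ask whether it extends to the coarser relation of homotopy. First, collapse normal forms can be computed in linear time, uniformly in $n$. Secondly, for presentations arising from globular sets, the extension holds in every dimension: a composite is determined up to homotopy by its boundary and its pasting diagram. Finally, for general presentations, the extension fails in every dimension $n\ge4$: there is a finite presentation without relations for which homotopy to one fixed composite is undecidable. Dimension three remains open.

## Introduction

### I.1 Overview

Composites in Dorn's associative $n$-categories [D] are manifold diagrams, encoded as labelled singular $n$-cubes. Two cubes are *geometrically equivalent* if they have a common collapse. The normal form theorem of [D] says that each equivalence class has a unique maximally collapsed member.

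Geometric equivalence does not let two distant vertices exchange heights. Such moves are *homotopies*. In a presented associative $n$-category without relations, two $n$-composites represent the same morphism exactly when they are homotopic. One would therefore like a computable normal form for homotopy classes. For a finite presentation, this exists if and only if homotopy is decidable, since one can then take the first member of each class in a fixed enumeration.

### I.2 Core results

**Theorem A (Linear-time normalisation).** *Let $\mathcal C$ be a category whose arrows can be compared in constant time. The collapse normal form of a $\mathcal C$-labelled $n$-cube family over a finite poset can be computed in time linear in the size of the family. The constant does not depend on $n$. Geometric equivalence is therefore decidable in linear time.*

**Theorem B (Normal forms up to homotopy).** *Let $\mathfrak C(S)$ be the presentation generated by a globular set $S$, and let $n\ge1$.*

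1. *Two $n$-composites of $\mathfrak C(S)$ are homotopic if and only if they have the same source, the same target and the same pasting diagram.*
2. *Let $a,b$ be parallel $(n-1)$-composites, and let $\pi$ be an $n$-dimensional pasting diagram from that of $a$ to that of $b$. Then some composite from $a$ to $b$ has pasting diagram $\pi$.*

The presentations $\mathfrak C(S)$ are those from which associative $n$-categories are defined in [D, Ch. 11]. Theorem B says that their composites have the contraction property used by Batanin and Leinster to define weak $\omega$-categories [Ba, L].

**Theorem C (No normal forms in general).** *For each $n\ge4$ there are a finite presentation, with no generators above dimension $n$, and an $n$-composite $D$ such that the set of composites homotopic to $D$ is a complete recursively enumerable set. In particular, this presentation has no computable normal form up to homotopy, and no computable bound on the size of a smallest homotopy between homotopic composites.*

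### I.3 Related work

**Collapse.** Dorn and Douglas [DD] developed the geometric form of the normal form theorem. Heidemann, Reutter and Vicary [HRV] gave a recursive normalisation algorithm in the zigzag language of [RV]. Heidemann [H] extended normal forms to labels in an $\infty$-category and studied spaces of isotopies. We know of no earlier running-time bound. Our algorithm follows the order of collapses in Dorn's proof.

**Homotopy.** The word problem for free *strict* higher categories is decidable in all dimensions [Mk]. Delpeuch and Vicary solved the word problem for planar string diagrams [DV1]. They showed that the three-dimensional problem is at least as hard as unknot recognition, conjectured that it is decidable, and suggested that it might become undecidable in higher dimensions [DV2]. Theorem C confirms that suggestion for associative $n$-categories.

**Methods.** Theorem C uses Mihailova's subgroup of $F_2\times F_2$ [Mi], placed inside a braid group as in [Ma]. Its closest precedent is the theorem of Liberman and Teicher [LT] that Hurwitz equivalence of braid factorisations is undecidable. We do not use their theorem, but our diagrams are braided surfaces, and that viewpoint underlies the construction. Theorem B uses a zigzag model of path spaces, in the tradition of [DK] and [dH].

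### I.4 Notes to the reader

Section 1 fixes notation and lists what we use from [D]. Section 2 proves Theorem A. Section 3 studies spaces of zigzags, and Sections 4 and 5 apply this to Theorems B and C respectively. A category is called contractible if its classifying space is.

## 1 Notation and prerequisites

We recall cubes, collapses and composites, and record three lemmas about them.

### 1.1 Zigzags and cubes

The *singular interval* $I_k$ is the poset $\{0,\dots,2k\}$ in which each even number lies below its odd neighbours. A map $f\colon I_k\to I_l$ is a monotone function on odd numbers, extended by $f(-1)=-1$ and $f(2k+1)=2l+1$. It *relates* an odd $a$ to $f(a)$, and an even $a$ to every $b$ with $f(a-1)\le b\le f(a+1)$. An even $b$ is related to exactly one element, an even number $f^*(b)$. An odd $b$ is related to the interval from $f^*(b-1)$ to $f^*(b+1)$.

The category $Z(\mathcal C)$ of $\mathcal C$-labelled singular intervals has as objects the functors $I_k\to\mathcal C$, called *zigzags*. A morphism is a map $f$ together with a natural choice of an arrow for each related pair. It is determined by its *odd components*, at the pairs $(a,f(a))$, and its *even components*, at the pairs $(f^*b,b)$. We call it *strict* if its even components are identities. Strict maps form a subcategory $Z_s(\mathcal C)$.

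An *$n$-cube family* over a poset $X$ is a functor $X\to Z^n(\mathcal C)$. Equivalently, it is a tower of posets
$$T_n\to\dots\to T_1\to T_0=X$$
whose fibres are singular intervals, with compatible functors $U^k\colon T_k\to Z^{n-k}(\mathcal C)$ [D, Ch. 3]. We call $U^k(x)$ the *slice* at $x$. We write $p^k$ for the projection of $p$ to $T_k$, and say that $p$ is odd or even at level $k$ if $p^k$ is so in its fibre.

Suppose that $x\le y$ in $T_j$, and that $p$ lies over $x$ and is odd at all its levels above $j$. Then exactly one element over $y$ lies above $p$. We call it the *transport* of $p$.

A *cube* is a family over a point; its posets $T_k$ are connected. Its *source* and *target* are its first and last slices at level $1$. The cube $\mathrm{Id}\,A$ is the zigzag of length zero on $A$. A cube is *strict* if it lies in $Z_s^n(\mathcal C)$, that is, if each $U^k$ sends arrows between even elements to identities. The *neighbourhood* $A/p$ of $p\in T_n$ is the cube formed by the down-sets of the elements $p^k$.

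### 1.2 Collapse

A *collapse* consists of order-preserving maps $T_k\to T_k'$ over $X$ that commute with projections and labels. On each fibre they must be monotone surjections sending even elements to even elements. Thus an odd element has exactly one preimage in each fibre that maps onto its own. We use the following results of [D].

* **(D1)** Every family has a unique normal form. It is reached by performing the maximal collapse at level $n$, then at level $n-1$, and so on (§5.2).
* **(D2)** A collapse $c\colon A\to B$ restricts to collapses $A/p\to B/c(p)$, and to collapses of sources and targets (§6.4).
* **(D3)** Strict cubes are globular, collapse preserves globularity, and normalised globular cubes are strict (§§7.1–7.3).

**Lemma 1.1 (Deleting odd elements).** *Let $K\subset T_k$ be a set of odd elements closed under transport. Merging each odd element outside $K$ with its two neighbours defines a level $k$ collapse if and only if $U^k$ sends the arrows from these neighbours to identities.*

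*Proof.* Necessity is clear. The merging is a surjective map $c$ of bundles along which chains of arrows lift [D, §4.1]. So it suffices to show that related pairs with the same image have the same label.

The related pairs over a fixed arrow of $T_{k-1}$ form a sequence in which successive pairs differ by one step in one coordinate [D, §2.1.4]. Since $c$ is monotone on fibres, the pairs with a given image are consecutive. Each step between them is an arrow into a deleted element, so its label is an identity. ∎

Every level $k$ collapse has this form. In particular, a cube is normalised if every odd element receives a non-identity arrow from a neighbour.

### 1.3 Composites and homotopies

A *presentation* is a graded set of generators with types [D, §8.1]. The generators form a poset $\Gamma$, in which $f<g$ when $\dim f<\dim g$. The *type* $[\![f]\!]$ of an $l$-dimensional generator is a normalised strict $l$-cube, the double cone on two parallel $(l-1)$-composites. Its greatest element is labelled $f$ and is odd at all levels.

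A $\Gamma$-labelled $n$-cube $A$ is *well-typed* if $A/p$ collapses to $\mathrm{Id}^{\,n-l}[\![f]\!]$ whenever $p$ has label $f$ of dimension $l$. A *composite* is a normalised, strict, well-typed cube.

Two $n$-composites are *homotopic*, written $A\sim B$, if they are the source and target of a strict well-typed $(n+1)$-cube with no label of dimension $n+1$. Dorn also requires this cube to be normalised [D, §10.1.1]. By (D2) and (D3), that gives the same relation.

**Lemma 1.2 (Local structure).** *Let $K$ be a well-typed $N$-cube, and let $p$ have label $f$ of dimension $l$. Then $p$ is odd at the last $l$ levels. For $x\le p^j$, the part of $K/p$ over $x$ collapses to a level $j$ slice of $\mathrm{Id}^{\,N-l}[\![f]\!]$. An element of that slice which is odd at all its levels has exactly one preimage over $x$.*

*Proof.* The collapse sends $p$ to the greatest element and preserves evenness, which gives the first claim. The second follows by restriction. The third follows by applying uniqueness of preimages one level at a time. ∎

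For a cube $B$ and $0$-generators $x,y$, let $\Sigma_{x,y}B$ be the cube obtained by replacing each label $\ell$ with the zigzag $x\to\ell\leftarrow y$.

**Lemma 1.3 (Walls).** *Suppose that each generator $f$ of positive dimension has a type $\Sigma_{x,y}B_f$, where the labels of $B_f$ have positive dimension. Let $K$ be a well-typed $N$-cube with $N\ge1$.*

*Then the elements with labels of positive dimension form odd sections $\sigma_1<\dots<\sigma_k$ of $T_N\to T_{N-1}$. The gaps between and beside them have constant labels $x_0,\dots,x_k$.*

*Let $K_j$ be the $(N-1)$-cube of labels along $\sigma_j$. A neighbourhood in $K_j$ of an element labelled $f$ collapses to an iterated identity on $B_f$, and $[\![f]\!]=\Sigma_{x_{j-1},x_j}B_f$. If $K$ is strict, so is $K_j$.*

*Proof.* By Lemma 1.2 the elements in question are odd, and transport along each arrow of $T_{N-1}$ is a monotone bijection between them. As $T_{N-1}$ is connected, they form sections.

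Each gap is connected and has labels of dimension zero, so its label is constant. The collapse $K/p\to\mathrm{Id}^{\,N-l}[\![f]\!]$ sends the section through $p$ to the middle section. Its first $N-1$ levels therefore give the required collapse. Strictness passes to sections. ∎

## 2 Normalisation in linear time

To follow (D1), we only need to know which arrows have become identities at each stage. We compute this information first and write down the normal form afterwards.

**Notation 2.1 (Size).** A family is stored as its elements, labels and a generating set of arrows $E_k$ in each $T_k$. The set $E_0$ is the Hasse diagram of $X$. The set $E_k$ consists of the arrows between neighbours in a fibre and the components of each arrow in $E_{k-1}$. This is the usual representation by nested lists. Its *size* is $\sum_k(|T_k|+|E_k|)$. We use the unit-cost RAM model.

**Construction 2.2 (Partial normal forms).** Put $V^n=U^n$. Given $V^k\colon T_k\to Z^{n-k}(\mathcal C)$, let $N_k\subset E_k$ be the set of stored arrows that $V^k$ does not send to identities. Let $K_k$ be the closure under transport of the set of odd elements that receive an arrow of $N_k$ from a neighbour.

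Delete the odd elements outside $K_k$. By Lemma 1.1 this is the maximal level $k$ collapse. Let $V^{k-1}\colon T_{k-1}\to Z^{n-k+1}(\mathcal C)$ be the resulting family. By (D1), $V^0$ is the normal form.

*Proof of Theorem A.* We compute the sets $N_k$ and $K_k$ for $k=n,\dots,1$, without constructing $V^k$. The set $N_n$ is read from the input. Given $N_k$, a graph search along the stored odd components finds $K_k$.

Let $e\colon x\to y$ lie in $E_{k-1}$, with underlying map $f$. Then $V^{k-1}(e)$ has as its underlying map the restriction $K_k(x)\to K_k(y)$ of $f$. Its odd components are the values of $V^k$ on the components of $e$ at $K_k(x)$. Its even component at a gap of $K_k(y)$ is the value of $V^k$ on the component of $e$ at any even element of that gap.

Hence $e\notin N_{k-1}$ exactly when the restriction of $f$ is bijective and none of these components lies in $N_k$. One scan of the components of $e$ tests this. So all the sets are found in linear time.

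We now write $V^0$ recursively.

* To write $V^{k-1}(x)$, write $V^k$ on each element of $K_k(x)$, on its two incoming fibre arrows, and on one even element of each gap.
* To write $V^{k-1}(e)$, write the restriction of $f$ and the components just described.

Retained elements are renumbered by prefix sums. Each stored item is visited a bounded number of times, so the total time is linear. Geometric equivalence is decided by comparing two outputs. ∎

## 3 Spaces of zigzags

For a small category $\mathcal D$, let $W(a,b)\subset Z_s(\mathcal D)$ be the category of zigzags from $a$ to $b$ and strict maps. We show that it models a path space, and that marking odd elements does not change its homotopy type. We use Quillen's Theorems A and B [Q, §1].

### 3.1 Zigzags as paths

A functor $J\to Z(\mathbf 1)$ has a total category $E\to J$. Its objects are pairs $(j,i)$ with $i$ in the interval over $j$. Its arrows are arrows of $J$ together with a related pair.

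**Lemma 3.1 (Interval bundles).** *Let $E'\subset E$ be a full subcategory that contains the source of each arrow whose target it contains. Suppose that $E'$ meets each fibre in a non-empty interval. Then $E'\to J$ is a weak equivalence.*

*Proof.* Consider the inclusion of the fibre $E'_j$ into the comma category $j{\downarrow}E'$. Its comma category over $(u\colon j\to j',\,i')$ consists of the elements that $u$ relates to $i'$. These form a non-empty interval, which is contractible. By Quillen's Theorem A, $j{\downarrow}E'$ is equivalent to $E'_j$, hence contractible. A second application gives the claim. ∎

Write $\bar z$ for the reverse of a zigzag $z$. The strict maps
$$(r\to s\leftarrow r'\to s\leftarrow r)\longrightarrow(r\to s\leftarrow r)\longleftarrow(r)\tag{1}$$
show that the concatenation $z\bar z$ is connected to a zigzag of length zero. So concatenation with any zigzag is a weak equivalence.

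**Proposition 3.2 (Path spaces).** *The category $W(a,b)$ has the homotopy type of the space of paths from $a$ to $b$ in $B\mathcal D$. Zigzags that trace homotopic paths lie in the same component.*

*Proof.* Let $\mathcal P$ be the category of diagrams
$$a=r_0\to s_1\leftarrow r_1\to\dots\to s_k,\qquad k\ge1.$$
Its morphisms are defined like strict maps, and must preserve the last odd element.

We first show that $\mathcal P$ is contractible. Complete each shape to $I_k$ by an unlabelled final element, and let $E\to\mathcal P$ be the total category. Define $\Psi\colon E\to\mathcal P$ as follows.

* For odd $i$, let $\Psi(z,i)$ be $z$ cut off at $i$.
* For even $i<2k$, let it be $z$ cut off at $i$, followed by an identity arrow.
* For $i=2k$, let it be $z$.

Consider an arrow of $E$, given by $\varphi$ with underlying map $f$ and a related pair $(i,i')$. Send it to the restriction of $\varphi$. If an element was appended to the source, map it to the last odd element of the target, using the arrow of $\varphi$ at $(i,i')$. This is monotone because $f(i-1)\le i'$. Every even element of the target keeps its component. We obtain a morphism of $\mathcal P$, compatibly with composition.

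The first element and the last odd element define two sections of $E\to\mathcal P$. They are homotopic by Lemma 3.1. Composing with $\Psi$ gives a constant functor and the identity. Hence $\mathcal P$ is contractible.

Now let $\mathrm{ev}\colon\mathcal P\to\mathcal D$ take the last label. The comma category $b{\downarrow}\mathrm{ev}$ is the subcategory of $W(a,b)$ of zigzags of positive length and maps preserving the last odd element.

Its inclusion into $W(a,b)$ has the homotopy inverse $z\mapsto z\,(b\to b\leftarrow b)$. Indeed, inserting the extra cospan is natural on $W(a,b)$, and merging it with the preceding one is natural on $b{\downarrow}\mathrm{ev}$.

The same merging gives a natural transformation from concatenation with $(b\to b\leftarrow b')$ to base change along $b'\to b$. So every base change is a weak equivalence. By Quillen's Theorem B, $W(a,b)$ is the homotopy fibre of $\mathrm{ev}$ over $b$. This is the path space, as $\mathcal P$ is contractible.

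For the last claim, components of zigzags form a groupoid by (1). Sending $r\to s$ to $(r\to s\leftarrow s)$ is a functor to this groupoid, as one sees by merging cospans. It therefore extends to the fundamental groupoid of $\mathcal D$. The extension sends the path traced by $z$ to the component of $z$. ∎

### 3.2 Marked zigzags

Let $Q$ be a finite disjoint union of chains. Let $W(a,b;Q)$ be the category of zigzags $z\in W(a,b)$ equipped with a map $\mu$ from $Q$ to the odd elements of $z$, strictly increasing on each chain. Morphisms must preserve $\mu$.

**Proposition 3.3 (Forgetting marks).** *The forgetful functor $W(a,b;Q)\to W(a,b)$ is a weak equivalence.*

*Proof.* It suffices to forget one maximal element $q$. In the total category over $W(a,b;Q\setminus q)$, let $E'$ consist of the elements strictly to the right of the mark of the predecessor of $q$. If there is no predecessor, take all elements. Lemma 3.1 applies to $E'$.

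The category $W(a,b;Q)$ is the full subcategory of odd elements of $E'$. We claim that it is reflective, which will finish the proof. For even $i$, send $(z,i)$ to the zigzag obtained by inserting an identity cospan at $i$, with its new odd element marked.

An arrow $(\varphi,i,i')$ with $i'$ odd factors uniquely through this insertion. The new element must go to $i'$, by the arrow of $\varphi$ at $(i,i')$. This is monotone since $f(i-1)\le i'\le f(i+1)$, and the even components are unchanged. ∎

## 4 Presentations from globular sets

We identify well-typed cubes over a globular set with marked towers. Theorem B then follows from Section 3 by induction on dimension.

### 4.1 Pasting diagrams and markings

For $x,y\in S_0$, let $S(x,y)$ be the globular set of positive-dimensional cells with $0$-source $x$ and $0$-target $y$, shifted down by one dimension. In $\mathfrak C(S)$, the type of such a cell is $\Sigma_{x,y}$ of its type in $\mathfrak C(S(x,y))$ [D, §§7.4, 8.1.5]. So Lemma 1.3 applies.

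A $0$-dimensional *pasting diagram* in $S$ is an element of $S_0$. For $n\ge1$, an $n$-dimensional one is a list
$$\pi=(x_0,\pi_1,x_1,\dots,\pi_k,x_k),\qquad k\ge0,$$
where $\pi_j$ is an $(n-1)$-dimensional pasting diagram in $S(x_{j-1},x_j)$. For $n=1$ its source and target are $x_0$ and $x_k$. For $n>1$ they are obtained by taking sources or targets of all the $\pi_j$. These are the $n$-cells of the free strict $\omega$-category on $S$ [L, Ch. 8].

**Construction 4.1 (Markings).** A *$\pi$-marking* of an unlabelled tower of height $n\ge1$ consists of odd sections $\sigma_1<\dots<\sigma_k$ of $T_n\to T_{n-1}$, together with a $\pi_j$-marking of the lower tower for each $j$. In height zero there is no data.

A marking determines a labelling. In height zero the label is $\pi$. In positive height, the gaps are labelled $x_0,\dots,x_k$, and $\sigma_j$ carries the labelling given by the $\pi_j$-marking.

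**Lemma 4.2 (Well-typed cubes are marked towers).** *Every well-typed cube of $\mathfrak C(S)$ arises from a unique pasting diagram and marking, and every marking gives a well-typed cube. This cube is strict if and only if its unlabelled tower is strict.*

*Proof.* We induct on height. Existence and uniqueness follow from Lemma 1.3.

Conversely, take a marking and an element $p$. If $p$ lies in a gap, its neighbourhood has a constant label and collapses as required.

Suppose that $p=\sigma_j(y)$. No other marked section meets its neighbourhood. Deleting the remaining odd elements at the last level leaves $\Sigma_{x_{j-1},x_j}(K_j/y)$, where $K_j$ is the cube of labels along $\sigma_j$. This collapses as required by induction.

Finally, suppose that the tower is strict, and take an arrow between even elements. At the last level, both ends lie in one gap. At a lower level, the tower above the arrow is constant, and so are its marked sections. The labels along them are then constant by induction. Thus the cube is strict. The converse is immediate. ∎

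The *pasting diagram of a well-typed cube* is the one given by this lemma. It is unchanged by collapse, and its construction commutes with sources and targets.

### 4.2 Proof of Theorem B

Fix an $n$-dimensional $\pi$, and unwind its recursive definition into a planar rooted tree. Let $\tau_j$ be the set of vertices of height $j$. Ordering siblings makes $\tau_j$ a disjoint union of chains. A $\pi$-marking assigns to each vertex of $\tau_j$ an odd section of $T_{n-j+1}\to T_{n-j}$, strictly increasing among siblings.

For $m\le n$, let $\mathcal X_m$ be the category of strict towers of height $m$ marked in this way by $\tau_1,\dots,\tau_m$. Its morphisms are the morphisms of $Z_s^m(\mathbf 1)$ that preserve marks.

The category $\mathcal X_0$ is a point. An object of $\mathcal X_m$ is a zigzag in $\mathcal X_{m-1}$ whose odd elements are marked by $\tau_m$. Strict maps preserve ends, so
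$$\mathcal X_m=\coprod_{a,b\in\mathcal X_{m-1}}W(a,b;\tau_m).$$
Propositions 3.2 and 3.3 now give, by induction on $m$:

> $(\ast)$ The category $W(a,b;\tau_m)$ is contractible if $a$ and $b$ lie in the same component of $\mathcal X_{m-1}$, and is empty otherwise. In particular, every component of $\mathcal X_m$ is contractible.

For part 1, let $A$ and $B$ be parallel composites with pasting diagram $\pi$. They lie in the same category $W(a,b;\tau_n)$, so by $(\ast)$ a zigzag in $\mathcal X_n$ joins them. This zigzag is a strict tower of height $n+1$. It is marked by $\pi$, regarded as an $(n+1)$-dimensional pasting diagram with $\tau_{n+1}$ empty. By Lemma 4.2 it is a homotopy.

Conversely, the ends of a homotopy are parallel by strictness. Its pasting diagram has no $(n+1)$-dimensional cell, so its source and target pasting diagrams agree.

For part 2, the composites $a,b$ define objects of $\mathcal X_{n-1}$. They lie in the same component: this is trivial for $n=1$, and follows from $(\ast)$ and parallelism otherwise. So $W(a,b;\tau_n)$ is non-empty. Label one of its objects by $\pi$ and normalise. ∎

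## 5 Undecidability of homotopy

We construct a presentation whose $4$-composites are six sheets braided over a plane. The sheets meet at vertices $g_1,\dots,g_r$, whose monodromies generate a subgroup $H$ of the pure braid group. They also meet at a vertex $m$ of trivial monodromy. A homotopy can carry $m$ around the other vertices. We will see that the position of $m$, measured by a braid, can be changed to the identity exactly when that braid lies in $H$.

### 5.1 The presentation

An *arrangement* is an ordered partition of $\{1,\dots,6\}$ into non-empty *rows*, each linearly ordered. Write $d\le d'$ if $d'$ is obtained by merging consecutive rows of $d$, retaining the order within each old row. Let $\mathcal A$ be the resulting poset, and let $P$ be the arrangement with singleton rows $1,\dots,6$.

This is the Salvetti poset of the braid arrangement. Hence $\pi_1(\mathcal A,P)$ is the pure braid group $PB_6$ [S].

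A *word* is a zigzag in $\mathcal A$ from $P$ to $P$. Let $\varepsilon$ be the word of length zero. A word is *proper* if none of its arrows is an identity. Every pure braid, given in Artin generators, yields a proper word: each crossing merges two singleton rows and separates them in the opposite order.

Choose a two-generator finitely presented group whose word problem is complete recursively enumerable [Bo; LS, Ch. IV]. Let $x,y$ be its generators. Mihailova's subgroup of $F_2\times F_2$ is generated by $(x,x)$, $(y,y)$ and the pairs $(\rho,1)$ for the relators $\rho$. It contains $(u,1)$ if and only if $u$ is trivial in the chosen group [Mi].

The squares of the first, second, fourth and fifth Artin generators generate a copy of $F_2\times F_2$ in $PB_6$. We thus obtain proper words $h_1,\dots,h_r$ generating a subgroup $H\le PB_6$ whose membership problem is complete recursively enumerable.

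**Construction 5.1 (Generators).** Take one $0$-generator $*$, six $2$-generators $a_1,\dots,a_6$, and $4$-generators $g_1,\dots,g_r,m$. We call the $4$-generators *vertices*. The type of $a_i$ is the double cone from $\mathrm{Id}\,*$ to itself.

An arrangement defines a $2$-cube. Its even slices are $\mathrm{Id}\,*$, and its odd slices are its rows, written as zigzags $*\to a_i\leftarrow *\to a_j\leftarrow\cdots$. For each vertex $\nu$, let $N_\nu$ be the $2$-cube with one row containing one point, labelled $\nu$.

Let $\mathcal L$ be the poset obtained by adjoining the $N_\nu$ to $\mathcal A$ as maximal elements above all arrangements. Its order relations are strict maps of $2$-cubes, so $\mathcal L\subset Z_s^2(\Gamma)$. Define
$$[\![g_i]\!]=\big(\varepsilon\to(P\to N_{g_i}\leftarrow P)\leftarrow h_i\big),\qquad
[\![m]\!]=\big(\varepsilon\to(P\to N_m\leftarrow P)\leftarrow\varepsilon\big).$$

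A *$k$-chart*, for $k\le3$, is a strict $\mathcal L$-labelled $k$-cube in which the neighbourhood of each element labelled $N_\nu$ collapses to $\mathrm{Id}^{\,k-2}[\![\nu]\!]$. For $k=1$ no such labels are allowed.

**Lemma 5.2 (Charts are well-typed).** *A $k$-chart is a strict well-typed $(k+2)$-cube.*

*Proof.* Strictness is clear. The neighbourhood of an element labelled $*$ has a constant label. The neighbourhood of a vertex is the corresponding neighbourhood in the chart.

In the neighbourhood of an element labelled $a_i$, each level $k$ slice contains just one label other than $*$, namely $a_i$. Delete the rows that do not contain it. This leaves the constant family with value $[\![a_i]\!]$, which collapses to $\mathrm{Id}^{\,k}[\![a_i]\!]$. ∎

Proper words are therefore $3$-composites, and Construction 5.1 defines a presentation.

**Construction 5.3 (Test composites).** Let $v=c_1\cdots c_l$ be a proper word, with cospans $c_j=(r_{j-1}\to s_j\leftarrow r_j)$. Define a $2$-chart $\eta_v$ from $\varepsilon$ to $v\bar v$ in $l$ steps. Step $j$ applies
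$$(r_{j-1})\longrightarrow(r_{j-1}\to s_j\leftarrow r_{j-1})\longleftarrow c_j\bar c_j$$
between $c_1\cdots c_{j-1}$ and its reverse.

Let $X_v$ consist of $\eta_v$, then $[\![m]\!]$ placed between $v$ and $\bar v$, then the reverse of $\eta_v$. Let
$$G=\big(\varepsilon\to(P\to N_{g_1}\leftarrow P\to\dots\to N_{g_r}\leftarrow P)\leftarrow h_1\cdots h_r\big)$$
be the types of the $g_i$ placed side by side. Define $D_v$ to be $X_v$ followed by $G$.

At every level, each odd element of $D_v$ receives a non-identity arrow from a neighbour. So $D_v$ is normalised, and is a $4$-composite.

**Theorem 5.4 (Homotopy detects membership).** *For a proper word $v$, we have $D_v\sim D_\varepsilon$ if and only if the braid of $v$ lies in $H$.*

We prove the two directions in the next two subsections.

### 5.2 Constructing homotopies

Let $\mathcal M$ be the following category. Its objects are words. Its morphisms are $2$-charts between words, modulo the relation of being the two ends of a $3$-chart. Composition is concatenation at level $1$.

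Concatenation at level $2$ defines whiskerings $w\otimes\alpha$ and $\alpha\otimes w$. Both kinds of concatenation respect the relation, since they change neighbourhoods of vertices only by identities.

**Lemma 5.5 (Interchange).** *The category $\mathcal M$ is strict monoidal. Words representing the same braid are isomorphic, and every object is invertible under $\otimes$.*

*Proof.* It suffices to check interchange for charts $\alpha=(u\to s\leftarrow u')$ and $\beta=(w\to t\leftarrow w')$ of length one. Merging the two odd elements gives strict maps
$$(u'\otimes\beta)\circ(\alpha\otimes w)\longrightarrow(uw\to st\leftarrow u'w')\longleftarrow(\alpha\otimes w')\circ(u\otimes\beta).$$

In the neighbourhood of a vertex $y$ of $s$, the steps that perform $\beta$ are identity cospans. Deleting them leaves the constant family with value $\alpha/y$. The same argument applies to vertices of $t$. So the displayed cospan is a $3$-chart, which proves interchange.

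By (1), applied to the category of words, a cospan of words is invertible in $\mathcal M$, and its inverse is its reverse. By Proposition 3.2, words representing the same braid are therefore isomorphic. In particular, $w\bar w\cong\varepsilon\cong\bar ww$. ∎

Let $y\in\mathrm{End}(\varepsilon)$. Since a word $w$ is invertible, there is a unique $w\cdot y\in\mathrm{End}(\varepsilon)$ with
$$(w\cdot y)\otimes w=w\otimes y.$$
By interchange, $w\cdot y$ depends only on the isomorphism class of $w$. Also $(ww')\cdot y=w\cdot(w'\cdot y)$. We obtain an action of $PB_6$ on $\mathrm{End}(\varepsilon)$.

Write generators in place of their types. In $\mathcal M$ we have $G=g_1\otimes\dots\otimes g_r$, and
$$X_v=\eta_v^{-1}\circ(v\otimes m\otimes\bar v)\circ\eta_v=\eta_v^{-1}\circ\big((v\cdot m)\otimes v\bar v\big)\circ\eta_v=v\cdot m.$$
For each generator $g_i\colon\varepsilon\to h_i$, interchange gives
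$$g_i\circ(h_i\cdot y)=\big((h_i\cdot y)\otimes h_i\big)\circ g_i=(h_i\otimes y)\circ g_i=g_i\circ y.$$
Moreover $G\circ y=g_1\otimes\dots\otimes(g_i\circ y)\otimes\dots\otimes g_r$ for each $i$. Hence $G\circ(h_i\cdot y)=G\circ y$ for all $i$ and $y$.

It follows that $G\circ(v\cdot m)=G\circ m$ for every $v\in H$. So a $3$-chart joins $D_v$ to $D_\varepsilon$. By Lemma 5.2 it is a homotopy.

### 5.3 The monodromy obstruction

An arbitrary homotopy need not be a chart, so we must extract arrangements from it. We give posets the topology whose open sets are the down-closed sets. The following elementary form of geometric realisation suffices.

**Lemma 5.6 (Realisation).** *For a tower over a point there are continuous maps $q_k\colon\mathbb R^k\to T_k$, compatible with projections, with the following properties.*

1. *For $u\in\mathbb R^{k-1}$, the odd elements $a$ over $q_{k-1}(u)$ have strictly increasing heights $\lambda_a(u)$, bounded independently of $u$. The map $q_k(u,-)$ sends these heights to the odd elements, and the complementary intervals, in order, to the even elements.*
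2. *If $u_i\to u$ and $q_{k-1}(u_i)$ is constant, then $\lambda_a(u_i)\to\lambda_{a'}(u)$, where $a'$ is the transport of $a$.*

*Proof.* Suppose that $q=q_{k-1}$ is given. For $y\in T_{k-1}$, choose a continuous function $w_y\colon\mathbb R^{k-1}\to[0,1]$ that is positive exactly on the open set where $q(u)\le y$. Put
$$\lambda_a(u)=\sum_{y\ge q(u)}w_y(u)\,a_y,$$
where $a_y\in\mathbb N$ is the transport of $a$ to $y$. The term $y=q(u)$ makes the heights strictly increasing. Property 2 follows from functoriality of transport.

Define $q_k$ by property 1. By property 2, a limit of points mapping to one element maps to a related element. So $q_k$ is continuous. ∎

Let $K$ be a homotopy from $D_v$ to $D_\varepsilon$, with tower $T_5\to\dots\to T_0$.

**Step 1: arrangements.** For $y\in T_3$, let $S_i(y)$ be the set of elements of $T_5$ over $y$ labelled by $a_i$ or by a vertex. These elements are odd at levels $4$ and $5$. Transport maps $S_i(x)$ to $S_i(y)$ for $x\le y$.

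This map is bijective by Lemma 1.2. Indeed, $[\![a_i]\!]$ and every element of $\mathcal L$ contain exactly one element with such a label. Since $T_3$ is connected and $K$ starts at $D_v$, each $S_i(y)$ is a singleton.

Thus a level $3$ slice contains either one vertex and no $a_i$, or no vertex and one copy of each $a_i$. In the second case, the coordinates of these six elements at levels $4$ and $5$ define an arrangement $d(y)$. Transport is monotone at both levels and keeps the six elements distinct, so $d$ is order-preserving.

Suppose that the slice at $y$ contains $m$, and that $x\le y$ has no vertex. By Lemma 1.2, a part of the slice at $x$ containing all six elements collapses to $P$. Collapse preserves their arrangement, so $d(x)=P$.

We may therefore set $d(y)=P$. This gives an order-preserving map $d\colon T^\circ\to\mathcal A$, where $T^\circ\subset T_3$ consists of the elements whose slices contain no $g_i$.

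**Step 2: strands.** Apply Lemma 1.2 at level $1$. It shows that each level $1$ slice contains exactly one copy of each vertex, and that these copies correspond under transport.

Realise $T_3$ by Lemma 5.6, and call the first coordinate time. Each vertex traces the graph of a continuous function $\mathbb R\to\mathbb R^2$. These graphs are disjoint by Step 1.

Choose times $t_0<t_1$ in the first and last even intervals. Let $Y$ be the complement in $[t_0,t_1]\times\mathbb R^2$ of the graphs of $g_1,\dots,g_r$. We have a continuous map
$$F=d\circ q_3\colon Y\to\mathcal A.$$
The finite space $\mathcal A$ has the same fundamental group as its nerve [Mc].

The leftmost elements of the level $3$ fibres form a connected subposet. On it $d=P$, by strictness. So $F=P$ on a half-space far to the left, and we take base points there.

**Step 3: monodromy.** The projection $Y\to[t_0,t_1]$ is a fibre bundle [FN]. Hence $\pi_1(Y)$ is generated by loops in its fibre at $t_0$. This fibre is a plane realising $D_v$, punctured at $r$ points on one horizontal line.

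Take as generators the following loops. The $i$-th runs to the right just below this line, crosses it after the $i$-th puncture, and returns just above it. On the outward part and at the crossing, $F$ is constantly $P$. The return traces the reverse of $h_1\cdots h_i$. Therefore
$$F_*\pi_1(Y)\subset H.$$

Finally, form a loop in $Y$ from four paths:

1. At time $t_0$, run horizontally from the far left to $m$.
2. Follow the graph of $m$ to time $t_1$.
3. Run horizontally back to the far left.
4. Return to the starting point within the half-space.

Under $F$, the first path traces $v$. The other three are constantly $P$. Hence $v\in H$, which completes the proof of Theorem 5.4. ∎

### 5.4 Proof of Theorem C

For any finite presentation, homotopy is recursively enumerable. One lists all $(n+1)$-cubes and checks strictness and well-typedness, using Theorem A for the latter. For $n=4$, completeness follows from Theorem 5.4 and the choice of $H$.

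To raise the dimension, we suspend. Given a presentation, raise the dimension of each generator by one, add two $0$-generators $-$ and $+$, and replace each type by its image under $\Sigma=\Sigma_{-,+}$.

The operation $\Sigma$ preserves strictness, normalisation and double cones. It sends the neighbourhood of an element to the neighbourhood of the corresponding middle element. The other neighbourhoods are constantly $-$ or $+$. So we obtain a presentation, and $\Sigma$ preserves composites and homotopies.

Conversely, a homotopy from $\Sigma A$ to $\Sigma B$ has exactly one section in the sense of Lemma 1.3. By that lemma, the labels along it form a homotopy from $A$ to $B$. Thus $A\sim B$ if and only if $\Sigma A\sim\Sigma B$.

Taking $D=\Sigma^{\,n-4}D_\varepsilon$ proves completeness for every $n\ge4$. A computable normal form, or a computable bound on smallest homotopies, would decide homotopy to $D$. So neither exists. ∎

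## Conclusion and future work

Collapse normal forms can be computed in linear time. They extend to homotopy classes in every dimension for presentations from globular sets. For general finite presentations, no computable extension exists from dimension four on.

We have not settled dimension three, where Delpeuch and Vicary conjecture decidability [DV2, Conjecture 45]. Our construction needs two dimensions for the braid group and two more to carry one vertex around another, so it does not apply there.
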